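# Cyclic homology of matrix factorizations, one fibre at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efimov identified the mixed Hochschild complex of a category of matrix factorizations, with its $u$-connection, with the twisted de Rham complex. He deduced that periodic cyclic homology is vanishing cohomology. We give a short proof of these theorems in full generality. The comparison map is linear over functions, so it can be tested on residue fields, where the Yoneda lemma and a dimension count suffice. One explicit homotopy handles the connection.

## 1. Introduction

Let $X$ be a smooth separated scheme of finite type over a field $k$ of characteristic zero, and let $W\in\mathcal O(X)$. All complexes and dg categories are $\mathbb Z/2$-graded. Let $\mathrm{MF}(X)=MF_{coh}(X,W)$ be the dg category of coherent matrix factorizations. Let $C(\mathrm{MF}(X))$ be its mixed Hochschild complex, with the Gauss–Manin $u$-connection $\nabla$. Let $\Omega$ be the sheaf of mixed complexes $(\Omega_X^\bullet,-dW\wedge,d)$, with
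$$\nabla^{DR}=\partial_u+\frac{W}{u^2}-\frac{P}{2u},\qquad P|_{\Omega^p}=p .$$

**Theorem A** ([E, Theorems 1.3, 1.4]). *Suppose that the critical locus of $W$ lies in $W^{-1}(0)$. Then $C(\mathrm{MF}(X))$ and $R\Gamma(X,\Omega)$ are joined by a chain of quasi-isomorphisms of mixed complexes with $u$-connection. In particular, there are natural isomorphisms*
$$HH_\bullet(\mathrm{MF}(X))\cong \mathbb H^\bullet(X,(\Omega_X^\bullet,-dW)),$$
$$(HP_\bullet(\mathrm{MF}(X)),\nabla)\cong\big(\mathbb H^\bullet(X,(\Omega_X^\bullet((u)),ud-dW)),\nabla^{DR}\big).$$

For an automorphism $T=\exp(-2\pi i\Theta)$ of a finite-dimensional complex vector space $V$, put $\widehat{RH}^{-1}(V,T)=(V((u)),\partial_u+\Theta/u)$.

**Theorem B** ([E, Theorem 1.1]). *Let $k=\mathbb C$, let $W$ be arbitrary, and let $T$ be the monodromy on vanishing cohomology. For $i\in\mathbb Z/2$,*
$$(HP_i(\mathrm{MF}(X)),\nabla)\cong\bigoplus_{m\equiv i}\widehat{RH}^{-1}\big(H^{m-1}_{an}(W^{-1}(0),\phi_W\mathbb C_X),\,(-1)^mT\big).$$

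### Previous proofs

For isolated singularities, Dyckerhoff [Dy] computed Hochschild homology, Segal [Se] gave an explicit comparison map, and Shklyarov [Sh] compared the connections. Non-isolated singularities, without the connection, are treated in [PP, LP, Pr, Pl]. Later work gives chain-level maps [BW, CKK] and extensions to curved rings [Wa] and stacks [KS]. The arguments I know rest on a generation theorem for factorizations on $X\times X$.

To my knowledge, Efimov's is the only proof of the full statement with the connection. It is a chain of seven quasi-isomorphisms. It uses:

- Hochschild complexes of the second kind of curved categories, and their invariance under pseudo-equivalence;
- the Polishchuk–Positselski comparison of the two kinds of Hochschild homology;
- the Hochschild–Kostant–Rosenberg (HKR) theorem;
- extensions of Shklyarov's calculations to curved categories;
- Keller's localization theorem [Ke], applied to factorizations with supports.

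### What is new

The proof below uses none of these tools, and no generation theorem. It has three steps.

1. A two-term homotopy shows directly that the trace map respects the connections (§3).
2. At a critical point, the fibre of the Hochschild complex has homology of dimension at most $2^n$, where $n$ is the rank of $\Omega^1_X$. This homology surjects onto the $2^n$-dimensional fibre of $\Omega$ (§4). This count is the main simplification.
3. One further application of the Yoneda lemma gives localization and gluing (§5).

Several ingredients are borrowed. The trace map is a form of Segal's map (see also [BW]), written like the cocycle of [JLO]. Calculating with a generic odd element follows Quillen [Q]. The first term of our homotopy is the transgression cochain of [GS]. The use of the Koszul factorization to represent a fibre functor comes from [Dy]. Lemma 3 is the usual argument that a localization is a homological epimorphism.

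Beyond textbook algebra and the definitions, Theorem A needs only the standard description of the objects and morphisms of $\mathrm{MF}(X)$, which is proved in the appendix. Theorem B follows, as in [E], from Sabbah's theorem on twisted de Rham cohomology. That theorem involves no categories. It is stated in §6 and is not reproved.

## 2. Conventions

### Mixed complexes

A *$u$-connection* on a mixed complex $(C,b,B)$ is an operator $\nabla$ on $C((u))$ such that $\nabla-\partial_u$ is $k((u))$-linear and $[\nabla,b+uB]=(b+uB)/2u$. A *morphism* (a weak morphism in [E]) is a map $f$ commuting with $b$ and $B$, together with a $k((u))$-linear null-homotopy of $\nabla f-f\nabla$. It is a *quasi-isomorphism* if it is one for $b$. Arguing order by order in $u$, it then induces a horizontal isomorphism on the cohomology of $b+uB$.

Fix a finite affine cover of $X$, and write $\check C$ for the total alternating Čech complex of a presheaf. For a presheaf of mixed complexes with $u$-connection, the operators in Čech degree $q$ are
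$$\check\partial+(-1)^qb,\qquad(-1)^qB,\qquad\nabla+q/2u .$$
We compute $R\Gamma(X,\Omega)$ as $\check C(\Omega)$. The truncated Godement resolution $G$ used in [E] gives the same result, through $\check C(\Omega)\to\check C(G\Omega)\leftarrow\Gamma(X,G\Omega)$.

### Hochschild complexes

Let $\mathcal T$ be a small dg category with differential $D$, and let $M$ be a bimodule. The normalized Hochschild complex $C(\mathcal T,M)$ is spanned by cyclically composable chains $a_0[a_1|\cdots|a_m]$, with $a_0$ in $M$ and the other entries in $\mathcal T$. A chain is zero if one of $a_1,\dots,a_m$ is an identity. Put $C(\mathcal T)=C(\mathcal T,\mathcal T)$.

Let $\eta_i=\sum_{j<i}(|a_j|+1)$. We use the following operations, whose signs follow the Koszul rule for the shifted parities $|a_j|+1$:

- $D_i$ applies $D$ to $a_i$, with sign $(-1)^{\eta_i}$;
- $\rho$ moves $a_m$ to the front, with sign $(-1)^{(|a_m|+1)\eta_m}$;
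- $\mu_i$, for $i<m$, multiplies $a_i$ and $a_{i+1}$, with sign $(-1)^{\eta_i+|a_i|}$;
- $\mu_m=\mu_0\rho$, taken to be zero if $m=0$;
- $\sigma$ sends the chain to $1[a_0|\cdots|a_m]$.

On chains of length $m$, set $N=m$ and
$$b=\sum_{i=0}^m(D_i+\mu_i),\qquad B=\sum_{j=0}^m\sigma\rho^j,\qquad I=\mu_mD_m,\qquad J=\sum_{1\le j\le i\le m}\sigma\rho^{m+1-j}D_i .$$
The Gauss–Manin $u$-connection [Sh; E, §3.3] is
$$\nabla=\partial_u+\frac{I}{2u^2}+\frac{J-N}{2u}.$$

In the notation of [E], $I=2\mathcal U$, $J=2\mathcal V$ and $N=-2\Gamma$. Our sign for $\mu_m$ is that of [Sh]; a minus sign is missing from this term in the arXiv text of [E]. The complex in [E] has formal units adjoined. Sending them to identities is the standard quasi-isomorphism onto $C(\mathcal T)$ [Lo, Ch. 1], and it commutes with $b,B,N,I,J$.

We need two elementary properties.

**(H1)** The functor $C(\mathcal T,-)$ is exact, commutes with filtered colimits, and preserves quasi-isomorphisms. For the last assertion, filter by length.

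**(H2)** *(Yoneda.)* For a left module $L$ and an object $K$, evaluation $C(\mathcal T,L\otimes_k\mathcal T(-,K))\to L(K)$ is a quasi-isomorphism. Indeed, the source is the bar resolution of $L$, evaluated at $K$.

### Factorizations

A coherent factorization is a graded coherent sheaf with an odd endomorphism $\delta$ such that $\delta^2=W$. Morphisms carry the differential $D=[\delta,-]$; all brackets are supercommutators. The category $\mathrm{MF}(X)$ is the Drinfeld quotient of this dg category by the totalizations of short exact sequences. As in [E], we regard $U\mapsto\mathrm{MF}(U)$ as a presheaf of small dg categories. The following facts are standard [LP, §2; LS, §2] and are proved in the appendix.

**(M1)** Every object of $H^0\mathrm{MF}(X)$ is isomorphic to a locally free factorization.

**(M2)** If $E$ is locally free and $F$ is coherent, both arrows in
$$\mathrm{MF}(X)(E,F)\to\check C\big(\mathrm{MF}(-)(E,F)\big)\leftarrow\check C\big(\mathcal Hom(E,F)\big)$$
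are quasi-isomorphisms. In particular, $\operatorname{Hom}(E,F)\to\mathrm{MF}(X)(E,F)$ is a quasi-isomorphism when $X$ is affine.

## 3. The trace map

Let $A$ be the ring of an affine open subset of $X$, or a local ring of $X$. Let $\mathrm{Fr}(A)$ be the dg category of factorizations $(A^{p|q},\delta)$, with no quotient taken.

Morphisms are matrices, which we view in the graded tensor products $\Omega_A\otimes\operatorname{Hom}_k(k^{p|q},k^{p'|q'})$. There $d$ is an odd derivation. The supertrace is $\Omega_A$-linear, graded cyclic, and commutes with $d$. Each object has an even nilpotent matrix $R=-d\delta$.

For $(t_0,\dots,t_m)$ in the simplex $\Delta^m$ of volume $1/m!$, put
$$S(y_0,\dots,y_m)=\operatorname{str}(y_0e^{t_0R}y_1e^{t_1R}\cdots y_me^{t_mR}).$$
Define maps $C(\mathrm{Fr}(A))\to\Omega_A$ by their values on $a_0[a_1|\cdots|a_m]$:
$$
\begin{aligned}
\tau&=\int_{\Delta^m}S(a_0,da_1,\dots,da_m),\\
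h_1&=\sum_{i=0}^m(-1)^{i+|a_0|+\dots+|a_i|}\int_{\Delta^{m+1}}S(a_0,da_1,\dots,da_i,\delta,da_{i+1},\dots,da_m),\\
h_2&=\sum_{i=1}^m\int_{\Delta^m}(t_0+\dots+t_{i-1})\,S(da_0,\dots,da_{i-1},Da_i,da_{i+1},\dots,da_m).
\end{aligned}
$$
The integrands are polynomials, so the integrals make sense over $k$. All three maps commute with localization and vanish when $m>\operatorname{rank}\Omega^1_A$. The map $\tau$ is even, and $h_1,h_2$ are odd.

**Proposition 1.** *We have $\tau b=-dW\,\tau$ and $\tau B=d\tau$. The map $h=h_1-h_2$ satisfies*
$$dh+hB=\tau N-P\tau-\tau J,\qquad hb-dW\,h=2W\tau-\tau I.\tag{1}$$
*Consequently $\tau$, with the homotopy $h/2u^2$, is a morphism of mixed complexes with $u$-connection.*

*Proof.* The last assertion follows from (1), because
$$2u^2(\nabla^{DR}\tau-\tau\nabla)=(2W\tau-\tau I)+u(\tau N-P\tau-\tau J).$$

**Reduction to one chain.** Adjoin free supercommuting parameters to $k$. All our formulas obey the Koszul rule, so they remain valid after this extension. It suffices to check the identities on formal sums
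$$z=a[\alpha^*]:=\sum_{m\ge0}a[\underbrace{\alpha|\cdots|\alpha}_{m}],$$
where $a$ and $\alpha$ are odd endomorphisms of one object.

Indeed, given a chain $a_0[a_1|\cdots|a_m]$, take the direct sum of its $m+1$ objects. Put $a=\theta_0a_0$ and $\alpha=\sum_{i\ge1}\theta_ia_i$, where $\theta_i$ is a parameter of parity $|a_i|+1$. Every term in our identities is a supertrace in which the entries occur in cyclic order. By the block form of $a$ and $\alpha$, its value on $z$ is $\pm\theta_0\cdots\theta_m$ times its value on the given chain. The sign is the same for all terms of an identity.

Put
$$\psi=\delta-\alpha,\qquad\omega=-d\psi=R+d\alpha,\qquad\beta=D\alpha,\qquad\langle x,y\rangle_t=\operatorname{str}(xe^{t\omega}ye^{(1-t)\omega}).$$
Note that $d\omega=0$. Below, $\int$ means $\int_0^1dt$. Duhamel's formula $e^{R+y}=\sum_m\int_{\Delta^m}e^{t_0R}ye^{t_1R}\cdots ye^{t_mR}$ gives
$$\tau z=\operatorname{str}(ae^\omega),\qquad h_1z=-\int\langle a,\delta\rangle_t,\qquad h_2z=\int t\,\langle da,\beta\rangle_t.\tag{2}$$

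**The identities involving $B$.** The chain $Bz$ is the derivative of $1[\alpha^*]$ as $\alpha$ moves in the direction $a$. On $1[\alpha^*]$, the maps $\tau,h_1,h_2$ take the values $\operatorname{str}(e^\omega)$, $\operatorname{str}(\delta e^\omega)$ and $0$. Differentiating gives
$$\tau Bz=\operatorname{str}(da\,e^\omega)=d\tau z,\qquad h_1Bz=\int\langle da,\delta\rangle_t,\qquad h_2Bz=0.$$
Hence, by (2),
$$(dh_1+h_1B)z=\int\langle a,d\delta\rangle_t=\int\langle a,d\alpha\rangle_t-\int\langle a,\omega\rangle_t=(\tau N-P\tau)z.$$
Also $Jz=1[\alpha^*|\beta|\alpha^*|a|\alpha^*]$, so
$$\tau Jz=\int_{\Delta^2}\operatorname{str}(e^{t_0\omega}\,d\beta\,e^{t_1\omega}\,da\,e^{t_2\omega})=\int t\,\langle da,d\beta\rangle_t=(dh_2+h_2B)z.$$
Subtracting proves the first identity in (1).

**The identities involving $b$.** Since $D\alpha-\alpha^2=W-\psi^2$, the definition of $b$ reads
$$bz=[\psi,a][\alpha^*]+a[\alpha^*|W-\psi^2|\alpha^*].$$
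With a new odd parameter $\epsilon$, this says that $z+\epsilon\,bz=z':=a'[\alpha'^*]$, where
$$a'=a+\epsilon[\psi,a],\qquad\alpha'=\alpha+\epsilon(W-\psi^2).$$

This substitution is almost conjugation by $g=1+\epsilon\psi$, which sends $y$ to ${}^gy=y+\epsilon[\psi,y]$. We have $d(\psi^2)=[\psi,\omega]$, $D(\alpha^2)=[\psi,\beta]$ and $[\psi,\delta]=2W-\beta$. Since $d$ and $D$ anticommute with $\epsilon$, it follows that
$$a'={}^ga,\qquad\beta'={}^g\beta,\qquad\omega'={}^g\omega-\epsilon\,dW,$$
$$da'={}^g(da)+\epsilon[\omega,a],\qquad\delta={}^g\delta-\epsilon(2W-\beta).$$
The supertrace is invariant under conjugation. So (2), applied to $z'$, gives
$$
\begin{aligned}
\tau z'&=(1-\epsilon\,dW)\,\tau z,\\
h_1z'&=(1-\epsilon\,dW)\,h_1z-\epsilon\int\langle a,2W-\beta\rangle_t,\\
h_2z'&=(1-\epsilon\,dW)\,h_2z+\epsilon\int t\,\langle[\omega,a],\beta\rangle_t.
\end{aligned}
$$
The left sides are $\tau z+\epsilon\,\tau bz$ and $h_iz-\epsilon\,h_ibz$. The first line therefore gives $\tau b=-dW\,\tau$. Since $\langle[\omega,a],\beta\rangle_t=-\partial_t\langle a,\beta\rangle_t$, the other two give
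$$
\begin{aligned}
(h_1b-dW\,h_1)z&=2W\tau z-\int\langle a,\beta\rangle_t,\\
(h_2b-dW\,h_2)z&=\int t\,\partial_t\langle a,\beta\rangle_t=\langle a,\beta\rangle_1-\int\langle a,\beta\rangle_t.
\end{aligned}
$$
Finally $Iz=(\beta a)[\alpha^*]$, so $\tau Iz=\langle a,\beta\rangle_1$. Subtracting proves the second identity in (1). ∎

## 4. The fibres

In §§4–5 we assume that the critical locus of $W$ lies in $W^{-1}(0)$.

Multiplication on the entry $a_0$ makes $(C(\mathrm{Fr}(A)),b)$ a complex of free $A$-modules, and $\tau$ is $A$-linear.

**Proposition 2.** *Let $(A,\mathfrak m,\kappa)$ be the local ring of any point of $X$. Then*
$$\tau\otimes\kappa:\ C(\mathrm{Fr}(A))\otimes_A\kappa\longrightarrow(\Omega_A\otimes_A\kappa,-dW)$$
*is a quasi-isomorphism.*

*Proof.* Suppose first that $dW\neq0$ in $\Omega^1_A\otimes\kappa$. The target is then an acyclic Koszul complex. Choose a derivation $\xi$ of $A$ with $\xi(W)=1$. Applying it entrywise to $\delta^2=W$ gives $D(\xi(\delta))=1$. So every object is contractible, every bimodule is acyclic, and the source is acyclic by (H1).

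Now suppose that $dW=0$ in $\Omega_A^1\otimes\kappa$. By hypothesis $W\in\mathfrak m$. Let $c=\dim A$, and let $r$ be the transcendence degree of $\kappa$ over $k$. The exact sequence
$$0\to\mathfrak m/\mathfrak m^2\to\Omega_A^1\otimes\kappa\to\Omega^1_\kappa\to0$$
shows that $W\in\mathfrak m^2$. It also shows that the target, whose differential is zero, has dimension $2^{c+r}$.

Write $W=\sum_{i=1}^c x_iw_i$, where the $x_i$ form a regular system of parameters and $w_i\in\mathfrak m$. Let $K=\bigwedge A^c$ be the Koszul factorization, with
$$\delta=\sum_i(x_i\,\iota_i+w_i\,e_i\wedge),$$
where $\iota_i$ is the contraction dual to the basis vector $e_i$. Write $\bar E=E\otimes_A\kappa$ for any object $E$. Then $\bar K$ has dimension $2^c$ and zero differential.

**Step 1: the map is onto in homology.** Choose an even $\pi\in\operatorname{End}_\kappa(\bar K)$ of supertrace $1$. For $f_1,\dots,f_q\in A$, viewed as scalar endomorphisms of $K$, consider the antisymmetrized chain
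$$\sum_{\nu\in S_q}\operatorname{sgn}(\nu)\ \pi[f_{\nu(1)}|\cdots|f_{\nu(q)}].$$
It is a cycle, because all entries are closed and the $f_i$ are central. Its image is $\operatorname{str}(\pi e^R)\,df_1\cdots df_q$. The form $\operatorname{str}(\pi e^R)$ has constant term $1$, so it is a unit of $\Omega_A\otimes\kappa$. These images therefore span the target.

It remains to show that the homology of the source has dimension at most $2^{c+r}$.

**Step 2: $K$ represents the dual fibre.** The augmentation $K\to\kappa$ induces a quasi-isomorphism $\operatorname{Hom}(E,K)\to\bar E^\vee$ for every $E$.

To see this, grade the kernel of this surjection by exterior degree in $K$. Its differential has components of degrees $-1,0,1$. The component of degree $-1$ is exact, because the Koszul complex resolves $\kappa$. The lowest term of any cycle can thus be removed by subtracting a boundary, at the cost of terms of higher degree. Degrees are at most $c$, so the kernel is acyclic.

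**Step 3: the count.** For a $\kappa\otimes_k\kappa$-module $V$, let $\mathcal C(V)$ be the Hochschild complex of $\mathrm{Fr}(A)$ with coefficients in the bimodule
$$(E,F)\mapsto\bar F\otimes_\kappa V\otimes_\kappa\bar E^\vee .$$
This is an exact functor of $V$, and the source of our map is $\mathcal C(\kappa)$. Let $\ell(V)$ be the dimension of the homology of $\mathcal C(V)$ over the left copy of $\kappa$.

By Step 2, (H1) and (H2), we have $\mathcal C(\kappa\otimes_k\kappa)\simeq\bar K$. Thus $\ell(\kappa\otimes_k\kappa)=2^c$. If $\kappa=k$, this finishes the proof.

In general, choose a transcendence basis $s_1,\dots,s_r$ of $\kappa$. Put $k_i=k(s_1,\dots,s_i)$ and $V_i=\kappa\otimes_{k_i}\kappa$. There are exact sequences
$$0\to V_{i-1}\xrightarrow{\ s_i\otimes1-1\otimes s_i\ }V_{i-1}\to V_i\to0 .$$
The first map is injective because $V_{i-1}$ is flat over the domain $k_{i-1}[s_i]\otimes_{k_{i-1}}k_{i-1}[s_i]$. Hence $\ell(V_i)\le2\ell(V_{i-1})$. Since $\kappa/k_r$ is finite and separable, $\kappa$ is a direct summand of $V_r$. Therefore
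$$\ell(\kappa)\le\ell(V_r)\le2^r\ell(V_0)=2^{c+r}.\qquad∎$$

## 5. Proof of Theorem A

Let $f:\mathcal T\to\mathcal S$ be a dg functor. Call an object $G$ of $\mathcal S$ *approximable* if there are a filtered system $(F_\lambda)$ in $Z^0\mathcal T$ and compatible isomorphisms $fF_\lambda\cong G$ in $Z^0\mathcal S$ such that
$$\operatorname{colim}\mathcal T(E,F_\lambda)\to\mathcal S(fE,G)\tag{3}$$
is a quasi-isomorphism for every $E$.

**Lemma 3.** *Suppose that every object of $H^0\mathcal S$ is a retract of an approximable one. Then $C(\mathcal T,M)\to C(\mathcal S,M)$ is a quasi-isomorphism for every $\mathcal S$-bimodule $M$.*

*Proof.* Take a semi-free resolution of $M$. By (H1), we reduce to $M=L\otimes_k\mathcal S(-,G)$ for a left module $L$. The assertion passes to homotopy retracts, so we may assume that $G$ is approximable. By (3), (H1) and (H2), evaluation identifies the source with $\operatorname{colim}L(fF_\lambda)=L(G)$. By (H2), it also identifies the target with $L(G)$. The map commutes with evaluation. ∎

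**Lemma 4.** *Let $U=\operatorname{Spec}A$ be open in $X$, and let $\mathfrak p\in U$. Lemma 3 applies to each of the functors*
$$\text{(a) }\ \mathrm{Fr}(A)\to\mathrm{MF}(U),\qquad\text{(b) }\ \mathrm{MF}(X)\to\mathrm{MF}(U),\qquad\text{(c) }\ \mathrm{Fr}(A)\to\mathrm{Fr}(A_{\mathfrak p}).$$

*Proof.* (a) By (M2), free factorizations are approximable by constant systems. By (M1), it suffices to show that a locally free factorization $E$ is a summand of a free one. Choose a module $Q$ such that $E^0\oplus E^1\oplus Q$ is free of finite rank. The sum of $E\oplus E[1]$ and the factorization $Q\rightleftarrows Q$ with maps $1,W$ is then free.

(b) Let $j:U\to X$ be the inclusion and let $G$ be any object. A coherent graded subsheaf $F\subset j_*G$ lies in the coherent subfactorization $F+\delta F$. So $j_*G$ is the directed union of coherent factorizations $F_\lambda$ with $F_\lambda|_U=G$. To check (3), we may assume by (M1) that $E$ is locally free. Apply (M2) to our cover and to its intersection with $U$. Then (3) becomes the isomorphism
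$$\operatorname{colim}\check C(\mathcal Hom(E,F_\lambda))=\check C(\mathcal Hom(E,j_*G)).$$

(c) For $F\in\mathrm{Fr}(A)$, the object $F_{\mathfrak p}$ is approximable: use copies of $F$, with transition maps given by multiplication by elements outside $\mathfrak p$. Any $G\in\mathrm{Fr}(A_{\mathfrak p})$ is defined over an affine neighbourhood $U'\subset U$ of $\mathfrak p$. As in (b), it extends to a coherent factorization on $U$. By (a), this extension is a retract of a free factorization $F$ in $H^0\mathrm{MF}(U)$. Restricting to $U'$ and using (M2), we see that $G$ is a homotopy retract of $F_{\mathfrak p}$. ∎

*Proof of Theorem A.* Consider the morphisms of mixed complexes with $u$-connection
$$C(\mathrm{MF}(X))\longrightarrow\check C\big(C(\mathrm{MF})\big)\longleftarrow\check C\big(C(\mathrm{Fr})\big)\xrightarrow{\ \tau\ }\check C(\Omega).\tag{4}$$
The first two come from dg functors and commute with the connections. The third carries the homotopy $(-1)^qh/2u^2$ in Čech degree $q$, by Proposition 1. We show that each is a quasi-isomorphism.

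**The first arrow.** Put $\mathcal T=\mathrm{MF}(X)$. As a map of $b$-complexes, this arrow factors as
$$C(\mathcal T,\mathcal T)\to C\big(\mathcal T,\check C(\mathrm{MF})\big)=\check C\big(C(\mathcal T,\mathrm{MF})\big)\to\check C\big(C(\mathrm{MF})\big).$$
The left map is a quasi-isomorphism by (M1), (M2) and (H1). The right map is one by Lemma 4(b).

**The second arrow.** On each affine $U=\operatorname{Spec}A$ it factors as
$$C(\mathrm{Fr}(A))\to C(\mathrm{Fr}(A),\mathrm{MF}(U))\to C(\mathrm{MF}(U)).$$
The left map is a quasi-isomorphism by (M2) and (H1). The right map is one by Lemma 4(a).

**The third arrow.** On an affine $U=\operatorname{Spec}A$, the cone $Z$ of $\tau$ is a complex of flat $A$-modules. Apply Lemma 4(c) with coefficients in $\mathrm{Fr}(A_{\mathfrak p})\otimes\kappa(\mathfrak p)$. Together with Proposition 2, it shows that $Z\otimes_A\kappa(\mathfrak p)$ is acyclic for every prime $\mathfrak p$.

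The usual noetherian induction now shows that $Z$ is acyclic. If it is not, choose an ideal $\mathfrak a$ maximal such that $Z/\mathfrak aZ$ is not acyclic. The module $A/\mathfrak a$ has a finite filtration with quotients $A/\mathfrak p_i$, for primes $\mathfrak p_i\supseteq\mathfrak a$. By flatness and maximality, $\mathfrak a$ is one of these primes. For $f\notin\mathfrak a$, the exact sequence
$$0\to A/\mathfrak a\xrightarrow{f}A/\mathfrak a\to A/(\mathfrak a,f)\to0$$
shows that $f$ acts invertibly on $H(Z/\mathfrak aZ)$. Hence $H(Z/\mathfrak aZ)=H(Z\otimes\kappa(\mathfrak a))=0$, a contradiction.

Thus (4) is the required chain. It is compatible with enlarging the cover, so the induced isomorphisms do not depend on the cover.

For the statement about $HP$, note that $\check C(\Omega)((u))=\check C(\Omega((u)))$. This complex computes hypercohomology. Indeed, the augmented Čech complex of $\Omega^p((u))$ is exact for every finite affine cover of an affine open set. By Cartan's criterion, $\Omega^p((u))$ therefore has no higher cohomology on affine open sets. ∎

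## 6. Proof of Theorem B

We use the following result.

**Sabbah's theorem** ([Sa, Theorem 1.1]; see also [SS]). *Let $X$ be a smooth complex variety, and let $W$ have no nonzero critical value. For every integer $m$,*
$$\big(\mathbb H^m(X,(\Omega_X^\bullet((u)),d-dW/u)),\ \partial_u+W/u^2\big)\cong\widehat{RH}^{-1}\big(H^{m-1}_{an}(W^{-1}(0),\phi_W\mathbb C_X),T\big).$$

First we remove the nonzero critical values, of which there are finitely many. Choose a polynomial $g$ vanishing on them with $g(0)=1$, and let $X'=\{g(W)\ne0\}$. Passing to $X'$ does not change the vanishing cycles along $W^{-1}(0)$.

The restriction $\mathrm{MF}(X)\to\mathrm{MF}(X')$ is a quasi-equivalence. Indeed, objects extend as in Lemma 4(b). By (M1) and (M2), restriction acts on the cohomology of morphism complexes by inverting $g(W)$. But $g(W)$ already acts as the identity there, since $W\cdot\mathrm{id}=D(\delta/2)$. By (H1) and Lemma 3 with constant systems, we may replace $X$ by $X'$.

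Theorem A now identifies $HP$ with the cohomology of $\check C(\Omega)((u))$. Multiply the $p$-forms by $u^{-p}$. This turns $ud-dW$ into $d-dW/u$. On $p$-forms of Čech degree $q$, it turns the connection
$$\partial_u+\frac W{u^2}+\frac{q-p}{2u}\qquad\text{into}\qquad\partial_u+\frac W{u^2}+\frac{p+q}{2u}.$$
On $\mathbb H^m$ we therefore obtain Sabbah's connection plus $m/2u$. Replacing $\Theta$ by $\Theta+m/2$ multiplies $\exp(-2\pi i\Theta)$ by $(-1)^m$. This proves Theorem B. ∎

## Appendix. The standard facts (M1) and (M2)

Let $\mathsf K$ be the homotopy category of coherent factorizations. By the basic property of Drinfeld's quotient [Dr], $\mathsf D=H^0\mathrm{MF}(X)$ is the Verdier quotient of $\mathsf K$ by the totalizations of short exact sequences. Totalizations of bounded exact complexes also vanish in $\mathsf D$, by induction on length.

**Proof of (M1).** Any coherent factorization $F$ is a quotient of a graded vector bundle $V$. It is therefore a quotient of the locally free factorization $V\oplus\delta V$ freely generated by $V$. Repeat this with the kernel. Since $X$ is regular of finite dimension, some kernel is locally free. The totalization of the resulting finite resolution is isomorphic to $F$ in $\mathsf D$. ∎

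**Proof of (M2).** Fix a locally free $E$. The homological functor $\mathbb H(F)=H^0\check C(\mathcal Hom(E,F))$ vanishes on totalizations of short exact sequences, so it factors through $\mathsf D$. When $X$ is affine it equals $\operatorname{Hom}_{\mathsf K}(E,-)$, and hence $\operatorname{Hom}_{\mathsf K}(E,F)=\operatorname{Hom}_{\mathsf D}(E,F)$. Applied to the affine intersections of the cover, this proves the assertion for the right arrow.

The left arrow now gives a natural map $\gamma:\operatorname{Hom}_{\mathsf D}(E,F)\to\mathbb H(F)$, extending the obvious map on $\operatorname{Hom}_{\mathsf K}(E,F)$. We show that $\gamma$ is bijective.

The sheaf Čech resolution of $F$ is a directed union of resolutions of $F$ by coherent factorizations. To see this, enlarge any coherent subcomplex containing $F$, working from right to left, until it is a resolution. The totalizations $F_\lambda$ of these resolutions are isomorphic to $F$ in $\mathsf D$. The terms of the Čech resolution of $\mathcal Hom(E,F)$ have no higher cohomology, so
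$$\operatorname{colim}\operatorname{Hom}_{\mathsf K}(E,F_\lambda)\xrightarrow{\ \sim\ }\operatorname{colim}\mathbb H(F_\lambda)=\mathbb H(F).$$
Thus $\gamma$ is surjective. Suppose that $\gamma(f)=0$. After replacing $F$ by an isomorphic object of $\mathsf D$, we may assume that $f$ comes from $\mathsf K$. The displayed isomorphism shows that $f$ becomes zero in some $F_\lambda$, so $f=0$ in $\mathsf D$. Replacing $F$ by $F[1]$ handles odd cohomology. ∎

## References

- [BW] M. K. Brown, M. E. Walker, *A Chern–Weil formula for the Chern character of a perfect curved module*, arXiv:1806.08484.
- [CKK] K. Chung, B. Kim, T. Kim, *A chain-level HKR-type map and a Chern character formula*, arXiv:2109.14372.
- [Dr] V. Drinfeld, *DG quotients of DG categories*, J. Algebra 272 (2004).
- [Dy] T. Dyckerhoff, *Compact generators in categories of matrix factorizations*, Duke Math. J. 159 (2011); arXiv:0904.4713.
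- [E] A. I. Efimov, *Cyclic homology of categories of matrix factorizations*, IMRN (2018); arXiv:1212.2859.
- [GS] E. Getzler, A. Szenes, *On the Chern character of a theta-summable Fredholm module*, J. Funct. Anal. 84 (1989).
- [JLO] A. Jaffe, A. Lesniewski, K. Osterwalder, *Quantum K-theory I. The Chern character*, Comm. Math. Phys. 118 (1988).
- [Ke] B. Keller, *On the cyclic homology of exact categories*, J. Pure Appl. Algebra 136 (1999).
- [KS] A. Kundu, B. Sreedhar, *A Hochschild–Kostant–Rosenberg type theorem for coherent matrix factorizations*, arXiv:2609.30018.
- [Lo] J.-L. Loday, *Cyclic Homology*, Springer.
- [LP] K. Lin, D. Pomerleano, *Global matrix factorizations*, arXiv:1101.5847.
- [LS] V. Lunts, O. Schnürer, *Matrix factorizations and semi-orthogonal decompositions for blowing-ups*, arXiv:1212.2670.
- [Pl] D. Platt, *Chern character for global matrix factorizations*, arXiv:1209.5686.
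- [PP] A. Polishchuk, L. Positselski, *Hochschild (co)homology of the second kind I*, arXiv:1010.0982.
- [Pr] A. Preygel, *Thom–Sebastiani and duality for matrix factorizations*, arXiv:1101.5834.
- [Q] D. Quillen, *Algebra cochains and cyclic cohomology*, Publ. Math. IHÉS 68 (1988).
- [Sa] C. Sabbah, *On a twisted de Rham complex, II*, arXiv:1012.3818.
- [SS] C. Sabbah, M. Saito, *Kontsevich's conjecture on an algebraic formula for vanishing cycles of local systems*, Algebraic Geometry 1 (2014), 107–130.
- [Se] E. Segal, *The closed state space of affine Landau–Ginzburg B-models*, J. Noncommut. Geom. 7 (2013).
- [Sh] D. Shklyarov, *Non-commutative Hodge structures: towards matching categorical and geometric examples*, arXiv:1107.3156.
- [Wa] M. E. Walker, with an appendix by B. Briggs, *On the Hochschild homology of curved algebras*, arXiv:2408.13334.
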